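\documentclass[pra,onecolumn,aps]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{result}{Result}
\theoremstyle{definition}
\newtheorem{remark}[result]{Remark}
\DeclareMathOperator{\tr}{tr}
\newcommand{\OSR}{\mathrm{OSR}}
\newcommand{\rp}{\mathrm{rank}_{\mathrm{puri}}}
\newcommand{\ra}{\rangle}
\newcommand{\la}{\langle}

\begin{document}

\title{Purifications of classical multipartite states:\\ an exponential separation at bond dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how expensive it can be to purify a classical matrix product density operator of fixed bond dimension $D$. De las Cuevas, Schuch, P\'erez-Garc\'ia and Cirac showed that the bond dimension $D'$ of a local purification is unbounded at $D=3$, with a lower bound at most linear in the number $N$ of qubits. We construct explicit classical states with $D=3$ and $D'\geq 2^{cN}$. This is optimal up to the constant $c>0$, since $D'\leq 2^N$ always holds and classical states with $D\le2$ have $D'\le2$. The separation is stable: approximating these states to error $\epsilon$ in trace norm requires $D'\geq\min\{2^N,N/\epsilon\}^{\Omega(1)}$. A simple purification method attains $\min\{2^N,N/\epsilon\}^{O(1)}$ for all classical states of fixed $D$, so the worst-case cost is determined up to a polynomial. We also give a translationally invariant family with $D=6$, positive for every system size, whose local purifications have exponential bond dimension.
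\end{abstract}

\maketitle

\section{Introduction}

A mixed state of a spin chain can be stored as a tensor network in two standard ways. A matrix product density operator (MPDO) represents the density matrix itself \cite{Ve04,Zw04}. A local purification represents a pure state of the chain and its ancillas as a matrix product state (MPS) \cite{Ve04}. The second form is positive by construction, which makes it attractive for simulating open systems \cite{We16} and for modelling probability distributions \cite{Gl19}. One would like to know the price of this guarantee. If the MPDO has bond dimension $D$, how large must the bond dimension $D'$ of the purification be?

De las Cuevas, Schuch, P\'erez-Garc\'ia and Cirac \cite{De13} proved that no function of $D$ alone bounds $D'$. Their examples are classical states with $D=3$, obtained by writing the slack matrix of the regular $t$-gon on $N=2\log_2t$ qubits. Their lower bound is the positive semidefinite (psd) rank of that matrix, which diverges but is $O(\log t)=O(N)$ \cite{Go13}. This leaves room for purifications of polynomial size.

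Later work has developed the separation in several directions. Generic $t$-gons have psd rank $\Omega(t^{1/4})$ \cite{Go15}, but they depend on $\Theta(t)$ parameters, whereas an MPDO of bounded bond dimension on $O(\log t)$ qubits has $O(\log t)$. Superpolynomial gaps between rank and psd rank are known for the correlation polytope, with psd rank $2^{\Omega(n^{2/13})}$ \cite{Le15}, and for the matching polytope, with psd rank $2^{\Omega(n)}$ \cite{Op26}. There the rank grows polynomially with $n$. For translationally invariant MPDOs, positivity is undecidable \cite{Kl14,De16}, and a single purifying tensor valid for all sizes need not exist \cite{De16,Fa22}. Further separations are collected in Refs.~\cite{Gl19,De20}. On the positive side, Hermitian MPDOs with $D=2$ are separable \cite{De19}, and many separations disappear under approximation in suitable Schatten norms \cite{De21}. To our knowledge, no superpolynomial lower bound has been published for classical states of bounded bond dimension.

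Here we show that classical $N$-qubit states with $D=3$ can require \emph{exponential} $D'$. The proof uses many bonds of the chain at once. We let the $3\times3$ tensors evaluate an integer inner product to high accuracy, and we divide the sites into two interlaced sets, one for each vector. A small local purification would give a small psd factorization across this division, which we rule out. The argument tolerates errors, and the resulting bound for approximate purifications is matched, up to a polynomial, by a constructive method.

Sec.~\ref{sec:setting} fixes the notation and states the problem. Sec.~\ref{sec:sep} proves the lower bounds, including our main statement, Result~\ref{res:main}. Sec.~\ref{sec:method} gives the purification method and compares it with the lower bound, and Sec.~\ref{sec:concl} concludes.

\section{The setting}
\label{sec:setting}

We recall the two forms (Sec.~\ref{ssec:def}) and define the quantity to be determined (Sec.~\ref{ssec:problem}).

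\subsection{Definitions}
\label{ssec:def}

We write $A\succeq0$ if $A$ is psd, and $\|A\|_1$, $\|A\|_2$ for the trace and Hilbert--Schmidt norms. A \emph{linear bipartition} of a chain separates the sites $1,\ldots,i$ from the sites $i+1,\ldots,N$. As in Ref.~\cite{De13}, $\OSR(\rho)$ is the largest operator Schmidt rank of $\rho$ across a linear bipartition. It equals the least bond dimension $D$ of an MPDO for $\rho$ with open boundaries. The \emph{purification rank} $\rp(\rho)$ is the least $D'$ such that
\begin{equation}
\rho=\tr_{\rm anc}|\Psi\ra\la\Psi|,\qquad
|\Psi\ra=\sum_{\beta_1,\ldots,\beta_{N-1}=1}^{D'}|A_1^{\beta_1}\ra\otimes|A_2^{\beta_1\beta_2}\ra\otimes\cdots\otimes|A_N^{\beta_{N-1}}\ra .
\label{eq:mps}
\end{equation}
The $i$th factor is a vector of site $i$ and its ancilla, whose dimension is unrestricted.

A state is \emph{classical} if $\rho=\sum_bp(b)|b\ra\la b|$ in the computational basis. Approximating states $\sigma$ need not be classical, and we denote their diagonal by $q(b)=\la b|\sigma|b\ra$. The fidelity $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$ satisfies \cite{Fu99}
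\begin{equation}
1-F(\rho,\sigma)\le\tfrac12\|\rho-\sigma\|_1\le\sqrt{1-F(\rho,\sigma)^2},\qquad
F(\rho,\sigma)\le F(p,q):=\sum_b\sqrt{p(b)q(b)} .
\label{eq:fid}
\end{equation}

We will use two elementary properties of a state $\sigma$ with a purification of bond dimension $D'$.

\emph{Cutting.} Divide the sites into sets $A$ and $B$, not necessarily intervals, such that $\ell$ bonds join $A$ to $B$. Then $q$ has a \emph{psd factorization} of size $D'^\ell$, that is,
\begin{equation}
q(b_A,b_B)=\tr(P_{b_A}Q_{b_B})
\label{eq:cut}
\end{equation}
with psd matrices of size $D'^\ell\times D'^\ell$. Indeed, $|\Psi\ra=\sum_\alpha|L_\alpha\ra|R_\alpha\ra$, where $\alpha$ lists the indices of these $\ell$ bonds. One takes $(P_{b_A})_{\beta\alpha}=\la L_\beta|(|b_A\ra\la b_A|\otimes I)|L_\alpha\ra$ and $(Q_{b_B})_{\alpha\beta}=\la R_\beta|(|b_B\ra\la b_B|\otimes I)|R_\alpha\ra$. The same argument applies to an MPS on a ring.

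\emph{Conditioning.} Consider the distribution under $q$ of an interval of sites, conditioned on a configuration of all sites to its left. It is again the diagonal of a state of purification rank at most $D'$. To see this, project the sites on the left onto the configuration and normalize, which does not enlarge any bond. Then count everything outside the interval as part of the ancillas of its two end sites.

\subsection{The problem}
\label{ssec:problem}

We want to determine the worst-case cost
\begin{equation}
\Delta_D(N,\epsilon):=\max_{\rho}\ \min\{\rp(\sigma):\|\rho-\sigma\|_1\le\epsilon\},
\end{equation}
where $\rho$ runs over classical $N$-qubit states with $\OSR(\rho)\le D$. Trivially $\Delta_D(N,\epsilon)\le2^N$. The separation of Ref.~\cite{De13} says that $\Delta_3(N,0)$ is unbounded. The question is whether a small $D$ permits anything substantially better than the trivial bound.

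\section{Exponential inequivalence of the two forms}
\label{sec:sep}

We first bound the size of psd factorizations of an auxiliary matrix (Sec.~\ref{ssec:bip}). We then embed this matrix into a chain of bond dimension three (Sec.~\ref{ssec:multi}) and into a translationally invariant ring (Sec.~\ref{ssec:ti}). Throughout,
\begin{equation}
f(E):=E(E-1),\qquad r:=22 .
\end{equation}
The polynomial $f$ is nonnegative on the integers, but its mean over $[0,1]$ is $-1/6$.

\subsection{A lower bound for bipartite classical states}
\label{ssec:bip}

For an integer $s\ge2$, let
\begin{equation}
\mathcal X_s=\{0,\ldots,2s^4\}^{r+1},\qquad
\mathcal Y_s=\{1\}\times\{0,\ldots,s-1\}^{r},\qquad
\mathcal Z_s=\{0,\ldots,46s^5\}.
\end{equation}
Coordinates are numbered $0,\ldots,r$, so every $y\in\mathcal Y_s$ has $y_0=1$. One party holds $x$, the other holds $(y,z)$, and the unnormalized weight is $f(x\cdot y-z)$.

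\begin{result}
\label{res:bip}
There are absolute constants $\eta\in(0,1/8)$, $c_1>0$ and $s_0$ with the following property. Let $s\ge s_0$, and let $P_x,Q_{y,z}\succeq0$ be $k\times k$ matrices such that
\begin{equation}
|\tr(P_xQ_{y,z})-f(x\cdot y-z)|\le3\eta
\qquad\text{for all }x\in\mathcal X_s,\ y\in\mathcal Y_s,\ z\in\mathcal Z_s .
\label{eq:hyp}
\end{equation}
Then $k\ge c_1s$.
\end{result}

The idea is to average the matrices $Q_{y,z}$ over hyperplanes passing near a real point. The average is psd, and it turns out to be close to a matrix polynomial of bounded degree. This polynomial has a negative eigenvalue at every integer point. Its eigenvalues must therefore oscillate many times, which requires a large matrix.

Several ingredients have precedents. The inequality $f\ge0$ on the integers underlies the hypermetric inequalities \cite{DL97}, and integer inner products in fixed dimension were used in communication complexity in Ref.~\cite{Ch19}. Replacing psd factors by low-degree or smooth functions is a theme of Refs.~\cite{Le15,Sc18}. Step 1 below is a version of the rescaling of Bri\"et, Dadush and Pokutta \cite{Br15}, and Step 3 follows Davenport's comparison of lattice points with volume \cite{Da51}.

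\begin{proof}
The letter $C$ denotes absolute constants that may change from line to line.

\emph{Step 1: normalization.} Compress all matrices to the span of the ranges of the $P_x$. This preserves \eqref{eq:hyp} and does not increase $k$. Let $\bar P$ maximize the determinant on the convex hull of the $P_x$. It is invertible, and after replacing $P_x$ by $\bar P^{-1/2}P_x\bar P^{-1/2}$ and $Q_{y,z}$ by $\bar P^{1/2}Q_{y,z}\bar P^{1/2}$ we have $\bar P=I$. The derivative of $\det((1-\lambda)I+\lambda P_x)$ at $\lambda=0$ is $\tr P_x-k$, and it cannot be positive. Since $I$ is a convex combination of the $P_x$, equation \eqref{eq:hyp} also bounds $\tr Q_{y,z}$. Thus
\begin{equation}
\tr P_x\le k,\qquad \|Q_{y,z}\|_2\le\tr Q_{y,z}\le Cs^{10}.
\label{eq:norm}
\end{equation}
We set $Q_{y,z}=0$ for integers $z\notin\mathcal Z_s$.

\emph{Step 2: averaging.} Fix a smooth probability density $\omega$ on $\mathbb R^{r+1}$, supported in $H=[0,1]^{r+1}$, with $\omega\ge1$ on $[1/4,3/4]^{r+1}$. Let $\Pi$ be the orthogonal projection in $L^2(\omega)$ onto the polynomials of total degree less than $r$. It has the form
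\begin{equation}
(\Pi g)(h)=\int\Pi(h,h')g(h')\omega(h')\,dh'
\end{equation}
with a fixed real polynomial kernel. Hence $\sup_H|\Pi g|\le\Lambda\sup_H|g|$ for an absolute constant $\Lambda\ge1$. We choose $\eta=1/(72\Lambda)$.

For $\xi\in\mathbb R^{r+1}$, $a\in[0,s^4]^{r+1}$ and $h\in H$, define
\begin{equation}
G_y(\xi)=Q_{y,\lfloor\xi\cdot y\rfloor},\qquad
S_a(h)=\frac1{|\mathcal Y_s|}\sum_{y\in\mathcal Y_s}G_y(a+sh),\qquad T_a=\Pi S_a ,
\end{equation}
where $\Pi$ acts entrywise. Then $S_a(h)\succeq0$, and $T_a$ is a Hermitian matrix polynomial of degree less than $r$. Appendix~\ref{app:est} proves two estimates. First, there is an $a$ such that
\begin{equation}
\int\|S_a(h)-T_a(h)\|_2^2\,\omega(h)\,dh\le\frac C{s^2}.
\label{eq:close}
\end{equation}
Second, for $s$ large, every $a$, and every integer point $x\in a+sH$,
\begin{equation}
\tr\big[P_x\,T_a\big((x-a)/s\big)\big]\le-\frac1{12}.
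\label{eq:neg}
\end{equation}

\emph{Step 3: counting.} Fix $a$ as in \eqref{eq:close}. For $s\ge8$, the cube $a+[s/4,3s/4]^{r+1}$ contains a cube $\mathcal B$ with integer corners and side $\lceil s/4\rceil$. Put
\begin{equation}
R(\xi)=T_a\big((\xi-a)/s\big)+\frac{I}{24k},\qquad
U=\{\xi\in\mathcal B: R(\xi)\not\succeq0\}.
\end{equation}
By \eqref{eq:norm} and \eqref{eq:neg}, $\tr[P_xR(x)]\le-1/24$ at every integer point $x\in\mathcal B$. So $U$ contains all these points. On the other hand, $S_a\succeq0$ implies $\|S_a-T_a\|_2>1/(24k)$ at $h=(\xi-a)/s$ whenever $\xi\in U$. If $\xi$ is uniform on $\mathcal B$, the density of $h$ is at most $4^{r+1}\omega$. Markov's inequality and \eqref{eq:close} give
\begin{equation}
\Pr[\xi\in U]\le Ck^2/s^2 .
\end{equation}

Restrict $R$ to a line parallel to an axis, and choose a minor of largest order that does not vanish identically on the line. (If $R$ vanishes on the line, take the constant $1$.) This minor has at most $rk$ roots. Between consecutive roots $R$ has constant rank, and therefore a constant number of negative eigenvalues. Membership in $U$ can thus change at no more than $rk$ points of the line within $\mathcal B$.

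Now round down the coordinates of the random point $\xi$, one at a time. Given the other coordinates, the one being rounded is uniform on a union of $\lceil s/4\rceil$ unit intervals. Membership in $U$ can change only if its closed unit interval contains a root. This has probability at most $2rk/\lceil s/4\rceil\le8rk/s$. After $r+1$ steps we reach an integer point, which lies in $U$. Therefore
\begin{equation}
1\le C\frac{k^2}{s^2}+8r(r+1)\frac ks ,
\end{equation}
and $k/s$ is bounded below by an absolute constant.
\end{proof}

\subsection{Exponential inequivalence for multipartite classical states}
\label{ssec:multi}

We can now state the main result.

\begin{result}
\label{res:main}
There are absolute constants $c,\kappa>0$ and, for every sufficiently large $N$, a classical $N$-qubit state $\rho_N$ such that
\begin{equation}
\OSR(\rho_N)\le3,\qquad \rp(\rho_N)>2^{cN}.
\label{eq:main}
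\end{equation}
Moreover, every state $\sigma$ with $D'=\rp(\sigma)\le2^{cN}$ satisfies
\begin{equation}
F(\rho_N,\sigma)\le\exp\left[-\frac{N}{(2D')^{\kappa}}\right].
\label{eq:mainfid}
\end{equation}
\end{result}

Let us explain the construction first. A bond of dimension three can carry the vector $(1,\zeta,\zeta^2)$ for one real number $\zeta$, and each site can apply an affine map to $\zeta$. There is no room for a second number, which one would normally need to form a product $x_jy_j$. We obtain the product instead as a first-order correction to a very small dilation,
\begin{equation}
Kx_j\,e^{y_j/K}\approx Kx_j+x_jy_j\qquad(K\text{ large}).
\end{equation}
If $K$ is an integer, the final value is close to an integer for \emph{every} configuration, and this ensures positivity. The device is in the spirit of computing products by commutators \cite{Be92} and of its approximate version for $2\times2$ matrices \cite{Bri18}.

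\begin{proof}
\emph{Step 1: one block.} Let $m\ge m_0$, where $m_0$ is a sufficiently large power of two. Put
\begin{equation}
s=2^m,\qquad n=6m,\qquad K=2^{5n},\qquad \delta=2r^3\,2^{-2n}.
\end{equation}
A block consists of $2r+3=47$ registers of $n$ bits, hence of $Lm$ qubits with $L=282$. The bits of a register have place values $1,2,\ldots,2^{n-2},-2^{n-1}$, so it holds an integer in $[-2^{n-1},2^{n-1})$. From left to right, the registers are called
\begin{equation}
z,\ x_0,\ u,\ v_1,\ x_1,\ v_2,\ x_2,\ \ldots,\ v_r,\ x_r .
\label{eq:order}
\end{equation}
For a configuration $b$, write $y_j=v_1+\cdots+v_j$ for $1\le j\le r$, and define
\begin{equation}
E(b)=-z+x_0+Ku+K\sum_{j=1}^rx_je^{y_j/K},\qquad w(b)=f(E(b))+\eta ,
\label{eq:E}
\end{equation}
with $\eta$ from Result~\ref{res:bip}. Compare $E$ with the integer
\begin{equation}
E_0(b)=-z+x_0+K\Big(u+\sum_{j=1}^rx_j\Big)+\sum_{j=1}^rx_jy_j .
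\end{equation}
Since $|e^\tau-1-\tau|\le\tau^2$ for $|\tau|\le1$, we have
\begin{equation}
|E-E_0|\le\sum_{j=1}^r|x_j|\,y_j^2/K\le\delta .
\label{eq:near}
\end{equation}
Within distance $\delta$ of an integer, $f\ge-\delta$. Thus $w\ge\eta-\delta>0$, and $p_m=w/Z$ with $Z=\sum_bw(b)$ is a probability distribution. The crude bounds $|E|\le2^{7n}$ and $w\le2^{15n}$ give $Z\le2^{62n}$.

\emph{Step 2: the MPDO form.} Let site $i$ have place value $c_i$ and bit $b_i$. Assign to it the affine map
\begin{equation}
\phi_i(\zeta)=\begin{cases}
\zeta-c_ib_i&\text{in register }z,\\
\zeta+c_ib_i&\text{in register }x_0,\\
\zeta+Kc_ib_i&\text{in registers }u,x_1,\ldots,x_r,\\
e^{c_ib_i/K}\zeta&\text{in registers }v_1,\ldots,v_r.
\end{cases}
\label{eq:maps}
\end{equation}
In the composition $\phi_1\circ\cdots\circ\phi_{Lm}$, each shift is multiplied by all dilations to its left. Its value at $0$ is therefore $E(b)$. For $\phi_i(\zeta)=\alpha+\beta\zeta$, the matrix
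\begin{equation}
M_i^{b_i}=\begin{pmatrix}1&0&0\\ \alpha&\beta&0\\ \alpha^2&2\alpha\beta&\beta^2\end{pmatrix}
\end{equation}
maps $(1,\zeta,\zeta^2)^T$ to $(1,\phi_i(\zeta),\phi_i(\zeta)^2)^T$. Hence
\begin{equation}
w(b)=(\eta,-1,1)\,M_1^{b_1}\cdots M_{Lm}^{b_{Lm}}\,(1,0,0)^T ,
\end{equation}
which is an MPDO of bond dimension three.

\emph{Step 3: the lower bound for one block.} We claim that if $q$ is the diagonal of a state on the block with purification rank $D'\le2^{m/46}$, then
\begin{equation}
\|p_m-q\|_1>2^{-63n}.
\label{eq:block}
\end{equation}
Suppose otherwise. Then $|Zq(b)-w(b)|\le2^{-n}\le\eta$ for every $b$. Let $A$ consist of the registers $u,x_0,\ldots,x_r$, and $B$ of the registers $z,v_1,\ldots,v_r$. By \eqref{eq:order}, exactly $2r+1=45$ bonds join $A$ to $B$. By \eqref{eq:cut}, $Zq$ has a psd factorization of size $D'^{45}$.

To $x\in\mathcal X_s$ we associate the configuration of $A$ with these values of $x_j$ and with $u=-\sum_{j=1}^rx_j$. To $(y,z)\in\mathcal Y_s\times\mathcal Z_s$ we associate the configuration of $B$ with this value of $z$, with $v_1=y_1$, and with $v_j=y_j-y_{j-1}$ for $j\ge2$. All these numbers fit into the registers when $m\ge7$. For such configurations $E_0=x\cdot y-z$ and $|E_0|\le2^n$. Equation \eqref{eq:near} gives
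\begin{equation}
|f(E)-f(E_0)|=|E-E_0|\,|E+E_0-1|\le\delta(2^{n+1}+2)\le\eta .
\end{equation}
Consequently $|Zq-f(x\cdot y-z)|\le3\eta$ on these configurations. Result~\ref{res:bip} yields $c_12^m\le D'^{45}\le2^{45m/46}$, which is false for large $m$. This proves \eqref{eq:block}. By \eqref{eq:fid},
\begin{equation}
F(p_m,q)\le\exp\big(-\|p_m-q\|_1^2/8\big)\le\exp\big(-2^{-756m}/8\big).
\label{eq:blockfid}
\end{equation}

\emph{Step 4: the whole chain.} One block already gives an exponential separation. To obtain \eqref{eq:mainfid} for all $D'$ with a single state, we use blocks of many sizes. Let $N\ge4Lm_0$. For each power of two $m$ with $m_0\le m\le N/(4L)$, take
\begin{equation}
J_m=\lceil N/(4Lm^2)\rceil
\end{equation}
independent copies of $p_m$. Together they occupy at most $\sum_m[N/(4m)+Lm]\le N$ qubits. Place them side by side and make the remaining qubits maximally mixed. This defines $\rho_N$. A linear bipartition splits at most one block, so $\OSR(\rho_N)\le3$.

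Set $c=1/(368L)$, and let $\sigma$ have purification rank $D'\le2^{cN}$. The largest $m$ in use exceeds $N/(8L)\ge46\log_2D'$. Choose the smallest $m$ in use with $m\ge46\log_2D'$. It satisfies
\begin{equation}
m\le\max\{m_0,\ 92\log_2D'\}.
\label{eq:m}
\end{equation}
Let $b^{(j)}$ be the configuration of the $j$th block and $p^{(j)}$ its distribution under $\rho_N$, counting the remaining qubits as a last block. Then
\begin{equation}
F(\rho_N,\sigma)\le\sum_{b:\,q(b)>0}\ \prod_j\sqrt{p^{(j)}(b^{(j)})\;q(b^{(j)}\,|\,b^{(1)},\ldots,b^{(j-1)})}.
\end{equation}
Carry out the sums from right to left. Each block contributes a factor at most $1$. By the conditioning property, \eqref{eq:blockfid} applies to each of the $J_m$ copies of $p_m$, whatever the configuration to its left. Therefore
\begin{equation}
F(\rho_N,\sigma)\le\exp\left[-\frac{N}{32Lm^2\,2^{756m}}\right].
\end{equation}
By \eqref{eq:m}, the denominator is at most $(2D')^\kappa$ for an absolute constant $\kappa$. This is \eqref{eq:mainfid}. In particular $\sigma\ne\rho_N$, which gives \eqref{eq:main}.
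\end{proof}

\begin{remark}
\label{rem:cuts}
\emph{Single cuts do not detect the separation.} Regarded as a bipartite state across any one linear bipartition, $\rho_N$ has purification rank $O(N)$ (Appendix~\ref{app:cuts}). The exponential cost arises because one purification must serve all bonds simultaneously. An argument through a single linear bipartition, as in Ref.~\cite{De13}, could not give more than a linear bound for these states.
\end{remark}

\subsection{Exponential inequivalence for translationally invariant states}
\label{ssec:ti}

The tensors above depend on the site and on $N$. With a slightly larger bond dimension, one fixed tensor suffices.

\begin{result}
\label{res:ti}
There are explicit integer $6\times6$ matrices $M^0,\ldots,M^4$ such that
\begin{equation}
\tau_N=\sum_{b\in\{0,\ldots,4\}^N}\tr(M^{b_1}\cdots M^{b_N})\,|b\ra\la b|
\end{equation}
is nonzero and psd for every $N$, and every local purification of $\tau_N/\tr\tau_N$ has bond dimension $2^{\Omega(N)}$. The purifying MPS may have open or periodic boundaries, and its tensors may depend on the site and on $N$.
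\end{result}

De las Cuevas, Cubitt, Cirac, Wolf and P\'erez-Garc\'ia \cite{De16} deduced from undecidability that some such family, with seven $7\times7$ matrices, has no translationally invariant purification valid for all sizes. Result~\ref{res:ti} gives an explicit family and an exponential rate. We borrow their use of symmetric squares of triangular matrices together with a separating letter.

\begin{proof}
Let the letters $0,1,2,3$ act on pairs of integers by
\begin{equation}
\Phi_0(X,E)=(2X,E),\quad \Phi_1(X,E)=(2X+1,E),\quad \Phi_2(X,E)=(2X,E+X),\quad \Phi_3(X,E)=(0,-E).
\end{equation}
Let $\nu(X,E)=(1,X,E,X^2,XE,E^2)$. For $b\le3$, define $M^b$ by the polynomial identity $\nu(X,E)M^b=\nu(\Phi_b(X,E))$. Set $M^4=(0,0,-1,0,0,1)^T\,\nu(0,0)$.

If a cyclic word contains the letter $4$, its trace is a product of one factor $f(E)$ for each segment between consecutive $4$'s. Here $E$ is the integer reached by reading the segment from $(0,0)$, so every factor is nonnegative. A word without $4$ acts on $(1,X,E)$ by a triangular matrix with real diagonal $\lambda_1=1,\lambda_2,\lambda_3$. Its trace is then $\frac12[(\sum_i\lambda_i)^2+\sum_i\lambda_i^2]>0$. This proves that $\tau_N$ is psd and nonzero.

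Let $m=\lfloor(N-50)/288\rfloor$ be large, and put $s=2^m$ and $n=6m$. For integers $0\le\alpha,\beta<2^n$, let $W(\alpha,\beta)$ be the following word. It starts with the $n$ binary digits of $\alpha$, most significant first. It continues with the $n$ digits of $\beta$, least significant first and with each $1$ replaced by $2$. It ends with $33$. This word maps $(0,E)$ to $(0,E+\alpha\beta)$. Hence
\begin{equation}
4\;W(1,z)\;3\;W(x_0,y_0)\cdots W(x_r,y_r)\;0\cdots0
\end{equation}
has trace $f(x\cdot y-z)$. Its length before the final zeros is $288m+50\le N$. The digits of $x_0,\ldots,x_r$ fill $23$ intervals, and all other letters are determined by $(y,z)$. These intervals are joined to the rest by $46$ bonds. Equation \eqref{eq:cut} and Result~\ref{res:bip} give $D'^{46}\ge c_12^m$.
\end{proof}

\section{A matching purification method}
\label{sec:method}

We now show that Result~\ref{res:main} has the right form in $D$, $N$ and the error. We describe a method for classical states of any local dimension (Sec.~\ref{ssec:idea}), give its exact and approximate versions (Secs.~\ref{ssec:exact} and \ref{ssec:approx}), and compare it with the lower bound (Sec.~\ref{ssec:compare}).

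\subsection{The idea}
\label{ssec:idea}

Consider a site-dependent hidden Markov model with a fixed initial state and at most $D'$ hidden states at each bond. At site $i$ it emits $b$ and passes from state $u$ to state $u'$ with probability $\pi_i(b,u'|u)$. The vectors
\begin{equation}
|A_i^{uu'}\ra=\sum_b\sqrt{\pi_i(b,u'|u)}\;|b\ra\,|b,u'\ra_{\rm anc}
\label{eq:hmm}
\end{equation}
define a local purification of its output with bond dimension $D'$, because the ancillas record the whole path.

We take the hidden states to be predictions of the remaining sites, an idea familiar from the theory of causal states and their coarse-grainings \cite{Cr89,Ma17}. Let $p$ be the diagonal of a classical state $\rho$. For a prefix $u=b_1\ldots b_i$ of positive probability, let $p_u$ be the conditional distribution of the sites $i+1,\ldots,N$. For fixed $i$, the $p_u$ are the normalized nonzero rows of a matrix of rank at most $D=\OSR(\rho)$. They therefore lie in an affine space of dimension at most $D-1$. The method keeps only a small set $\mathcal R_i$ of these prefixes.

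\subsection{Exact case}
\label{ssec:exact}

The following fact is the classical case of the simplification at $D=2$ found in Ref.~\cite{De19}. We include the short proof.

\begin{result}
\label{res:two}
A classical state with $\OSR(\rho)\le2$ has $\rp(\rho)\le2$.
\end{result}

\begin{proof}
For each $i$, the convex hull of the $p_u$ is a point or a segment. Let $\mathcal R_i$ contain one prefix for each endpoint. In state $u\in\mathcal R_i$, emit $b$ with probability $p(b|u)$. Write $p_{ub}$ as a convex combination of the $p_{u'}$ with $u'\in\mathcal R_{i+1}$, and choose $u'$ with the corresponding probabilities. By backward induction on $i$, the output from state $u$ has distribution $p_u$. Now apply \eqref{eq:hmm}, starting from the empty prefix.
\end{proof}

\subsection{Approximate case}
\label{ssec:approx}

\begin{result}
\label{res:upper}
Let $\rho$ be a classical state of $N$ sites with $\OSR(\rho)\le D$, and let $\epsilon>0$. There is a classical state $\sigma$ with
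\begin{equation}
\|\rho-\sigma\|_1\le\epsilon,\qquad\rp(\sigma)\le\left(1+\frac{4N}\epsilon\right)^{D-1}.
\end{equation}
\end{result}

\begin{proof}
Put $\mu=\epsilon/N$. Let $\mathcal R_i$ be a maximal set of prefixes of length $i$ whose distributions $p_u$ have pairwise $\ell_1$ distance greater than $\mu$. Within their affine space, the balls of radius $\mu/2$ around them are disjoint and lie in a ball of radius $2+\mu/2$. Comparing volumes gives $|\mathcal R_i|\le(1+4/\mu)^{D-1}$.

In state $u\in\mathcal R_i$, emit $b$ with probability $p(b|u)$, and pass to a state $u'=u'(u,b)\in\mathcal R_{i+1}$ with $\|p_{ub}-p_{u'}\|_1\le\mu$. Such a state exists by maximality. If $q_u$ denotes the output distribution from state $u$, then
\begin{equation}
\|p_u-q_u\|_1=\sum_bp(b|u)\,\|p_{ub}-q_{u'(u,b)}\|_1\le\mu+\max_{u'\in\mathcal R_{i+1}}\|p_{u'}-q_{u'}\|_1 .
\end{equation}
The error vanishes at $i=N$, so it is at most $N\mu=\epsilon$ at $i=0$. Equation \eqref{eq:hmm} provides the purification.
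\end{proof}

\subsection{Comparison with the lower bound}
\label{ssec:compare}

The bounds combine into an answer to the problem of Sec.~\ref{ssec:problem}.

\begin{result}
\label{res:tight}
For $D\le2$ one has $\Delta_D(N,\epsilon)\le2$. For every fixed $D\ge3$,
\begin{equation}
\log\Delta_D(N,\epsilon)=\Theta\big(\min\{N,\ \log(N/\epsilon)\}\big),
\end{equation}
uniformly for sufficiently large $N$ and $0\le\epsilon\le1$, where $\log(N/0)=\infty$.
\end{result}

\begin{proof}
The upper bounds are Results~\ref{res:two} and \ref{res:upper} together with $\Delta_D\le2^N$. For the lower bound, let $\|\rho_N-\sigma\|_1\le\epsilon$. By \eqref{eq:fid}, $F(\rho_N,\sigma)\ge1-\epsilon/2\ge e^{-\epsilon}$. Result~\ref{res:main} then gives
\begin{equation}
\rp(\sigma)\ge\min\Big\{2^{cN},\ \tfrac12(N/\epsilon)^{1/\kappa}\Big\},
\end{equation}
which implies the claim for large $N$.
\end{proof}

Ref.~\cite{De13} found approximate purifications whose bond dimension depends only on $D$ and $\epsilon$ for several particular eigenvalue distributions. Result~\ref{res:tight} shows that this cannot extend to all classical states with $D=3$. In fact, \eqref{eq:fid} and \eqref{eq:mainfid} force $D'=\Omega(N^{1/\kappa})$ at every fixed error $\epsilon<2$.

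\section{Conclusions and outlook}
\label{sec:concl}

We have shown that the local purification form can be exponentially larger than the MPDO form, already for classical states of qubits. The worst-case cost jumps from at most $2$ at $D=2$ to $2^{\Theta(N)}$ at $D=3$. With error $\epsilon$, it is $\min\{2^N,N/\epsilon\}^{\Theta(1)}$ for every fixed $D\ge3$. Translational invariance does not remove the exponential cost. By \eqref{eq:hmm}, the lower bounds also apply to the number of states of a hidden Markov model for the same distributions.

Several questions remain. We have not optimized the constants, and the proof gives only $c\approx10^{-5}$. It would be interesting to know the true exponential rate at $D=3$, and how the power of $N/\epsilon$ grows with $D$. One may also ask whether a fixed tensor with $D<6$ can replace that of Result~\ref{res:ti}. Finally, our states are positive for an arithmetic reason, and we do not know whether a similar obstruction occurs in steady states of local dynamics.

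\appendix

\section{Estimates for the averaged factors}
\label{app:est}

Here we prove \eqref{eq:close} and \eqref{eq:neg}, in the notation of the proof of Result~\ref{res:bip}.

\emph{Proof of \eqref{eq:close}.} Let $t=s^4$, and draw $a$ from the density $\omega_t(a)=t^{-(r+1)}\omega(a/t)$. Since $1-\Pi$ is an orthogonal projection, the mean of the left side of \eqref{eq:close} is $|\mathcal Y_s|^{-2}\sum_{y,y'}I_{y,y'}$, where
\begin{equation}
I_{y,y'}=\int\big[(1-\Pi)\varphi_{h'}\big](h')\,\omega(h')\,dh',\qquad
\varphi_{h'}(h)=\int\tr\big[G_y(a+sh)\,G_{y'}(a+sh')\big]\,\omega_t(a)\,da .
\end{equation}
Here $\Pi$ acts on the variable $h$. By \eqref{eq:norm}, the trace is bounded by $Cs^{20}$. In particular $|I_{y,y}|\le Cs^{20}$.

For $y\ne y'$, choose $j\ge1$ with $y_j\ne y_j'$. With $\mathbf e_0,\ldots,\mathbf e_r$ the standard basis, set
\begin{equation}
v=\frac{y_j'\mathbf e_0-\mathbf e_j}{y_j'-y_j}.
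\end{equation}
Because $y_0=y_0'=1$, we have $v\cdot y=1$, $v\cdot y'=0$ and $\|v\|_1\le s$. Put $\lambda=s\,h\cdot y$. The matrix $G_y(\xi)$ depends only on $\xi\cdot y$, so $G_y(a+sh)=G_y(a+\lambda v)$. Likewise $G_{y'}$ is invariant under translation by $\lambda v$. A change of variables gives
\begin{equation}
\varphi_{h'}(h)=\int\tr\big[G_y(a)\,G_{y'}(a+sh')\big]\,\omega_t(a-\lambda v)\,da .
\end{equation}
All dependence on $h$ is now in the smooth density. For $h\in H$ we have $|\lambda|\,\|v\|_1/t\le(r+1)/s$. Also, $(v\cdot\nabla)^r\omega_t$ has $L^1$ norm at most $C(\|v\|_1/t)^r$. By Taylor's theorem, $\omega_t(\cdot-\lambda v)$ differs from its Taylor polynomial of degree $r-1$ in $\lambda$ by at most $Cs^{-r}$ in $L^1$.

As $\lambda$ is linear in $h$, the function $\varphi_{h'}$ is therefore within $Cs^{20-r}$ of a polynomial of degree less than $r$, uniformly on $H$. The operator $1-\Pi$ annihilates this polynomial and increases the supremum norm of the remainder by a factor at most $1+\Lambda$. Hence $|I_{y,y'}|\le Cs^{20-r}$.

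Since $|\mathcal Y_s|=s^r$, the diagonal terms also contribute at most $Cs^{20-r}$ to the mean. With $r=22$ the mean is at most $Cs^{-2}$, and some $a\in[0,t]^{r+1}$ satisfies \eqref{eq:close}.

\emph{Proof of \eqref{eq:neg}.} Let $x\in a+sH$ be an integer point and $h_x=(x-a)/s$. For $h\in H$, write $\xi=a+sh$. Both $x$ and $\xi$ lie in $[0,2s^4]^{r+1}$, so $x\in\mathcal X_s$ and $\lfloor\xi\cdot y\rfloor\in\mathcal Z_s$. Let $g_y(h)=f(x\cdot y-\lfloor\xi\cdot y\rfloor)$. By \eqref{eq:hyp},
\begin{equation}
\Big|\tr[P_xT_a(h_x)]-\frac1{|\mathcal Y_s|}\sum_y(\Pi g_y)(h_x)\Big|\le3\eta\Lambda=\frac1{24}.
\label{eq:err}
\end{equation}
Put $l(h)=s(h_x-h)\cdot y$ and $\theta(h)=\xi\cdot y-\lfloor\xi\cdot y\rfloor-\frac12$. Then $x\cdot y-\lfloor\xi\cdot y\rfloor=l+\theta+\frac12$, and
\begin{equation}
g_y=\Big(l^2-\frac16\Big)+2l\theta+\Big(\theta^2-\frac1{12}\Big).
\end{equation}
The first term is a quadratic polynomial. It is fixed by $\Pi$ and equals $-1/6$ at $h_x$.

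Since $y_0=1$, the functions $\theta$ and $\theta^2-1/12$ have period $1/s$ in the coordinate $h_0$. They are bounded by $1$ and have mean zero over a period. Each thus has a periodic third antiderivative in $h_0$ bounded by $s^{-3}$. In $(\Pi g_y)(h_x)$ they are integrated against $2l(h)\Pi(h_x,h)\omega(h)$ and $\Pi(h_x,h)\omega(h)$, respectively. These functions are smooth and supported in $H$, and their third derivatives in $h_0$ are bounded by $Cs^2$. Three integrations by parts give
\begin{equation}
\Big|(\Pi g_y)(h_x)+\frac16\Big|\le\frac Cs .
\end{equation}
Together with \eqref{eq:err}, this yields $\tr[P_xT_a(h_x)]\le-1/8+C/s$, which is at most $-1/12$ for large $s$.

\section{Purification rank across a single linear bipartition}
\label{app:cuts}

Here we prove Remark~\ref{rem:cuts}. A linear bipartition splits at most one block, so it suffices to bound the nonnegative rank of $w$ across a cut of one block. A nonnegative factorization of size $k$ gives a bipartite purification of Schmidt rank at most $k$, as in \eqref{eq:hmm}.

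We use the theorem of Bogomolov, Fiorini, Maksimenko and Pashkovich that the polygon $\mathrm{conv}\{(i,i^2):i=1,\ldots,J\}$ is a projection of a polytope with $O(\log J)$ facets \cite{Bo15}. By Yannakakis' theorem \cite{Ya91}, this has the following consequence. If some quadratic polynomials are nonnegative on $J$ consecutive integers, the matrix of their values there has nonnegative rank $O(\log J)$.

Write the composition of the maps \eqref{eq:maps} left of the cut as $\zeta\mapsto\beta(\zeta-\gamma_0)$. Let $\gamma$ be the value at $0$ of the composition on the right. Then
\begin{equation}
w=g(\gamma),\qquad g(\zeta):=f\big(\beta(\zeta-\gamma_0)\big)+\eta ,
\end{equation}
where $g$ depends only on the left configuration and $\gamma$ only on the right one. Both $\gamma$ and $\gamma_0$ are sums of at most $r+3$ terms of the form $Ve^{Y/K}$ or $KVe^{Y/K}$, with integers $|V|\le2^n$ and $|Y|\le r2^n$. Each term is within $r^22^{-2n}$ of an integer, so $\gamma$ and $\gamma_0$ are within $\delta$ of integers. Also $|\beta-1|\le\delta$.

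Let $\zeta$ be within $\delta$ of an integer. The value $f(\beta(\zeta-\gamma_0))$ is negative only if its argument lies in $(0,1)$, and in that case the argument is within $4\delta$ of an integer. Hence $g(\zeta)\ge\eta-4\delta\ge\beta^2\delta^2$ for large $m_0$.

Write $\gamma=i+\vartheta$ with $i$ an integer and $|\vartheta|\le\delta$. Since $g$ is quadratic with leading coefficient $\beta^2$,
\begin{equation}
g(\gamma)=\sum_\pm\frac{\delta\pm\vartheta}{2\delta}\,\big[g(i\pm\delta)-\beta^2\delta^2\big]+\beta^2\vartheta^2 .
\end{equation}
Each bracket is a quadratic polynomial in $i$, determined by the left configuration and nonnegative on the integers. Its prefactor is nonnegative and depends only on the right configuration. The last term is a nonnegative matrix of rank at most one. As $|i|\le2^{O(n)}$, the nonnegative rank of $w$ is $O(n)$, and hence $O(N)$.

\end{document}
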